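\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Vt}{\operatorname{Vol}_{\mathrm{tame}}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Div}{\operatorname{div}}

\title[A sharp volume inequality for the stable norm]{Minimal Foliations and a Sharp Volume Inequality for the Codimension-One Stable Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

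\begin{document}

\begin{abstract}
Suppose that a Riemannian three-torus is foliated by area-minimizing tori in every primitive homology class. These foliations extend continuously to all real classes. We prove that if the resulting foliations are smooth, then $\Vol^2\le |W|/|B^3|$, where $W$ is the dual unit ball of the stable norm, with equality only for flat metrics. No symmetry or closeness to a flat metric is assumed. In particular, among such metrics the stable norm and the volume determine every flat torus. Without the smoothness assumption, the same sharp bound holds for the Liouville measure of the foliations that are bi-Lipschitz conjugate to linear ones. In every dimension $n\ge3$ we prove the analogous inequality and its rigidity, with no assumption on the regularity of the foliations, for metrics with a free isometric $\T^{n-2}$-action.
\end{abstract}

\maketitle

\section{Introduction}

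Call a smooth metric on $\T^n=\R^n/\Z^n$ a \emph{Bangert metric} if every primitive class in $H_{n-1}(\T^n,\Z)$ is represented by the leaves of a foliation by homologically area-minimizing tori. Bangert \cite{Bangert1995} asked whether such a metric has to be flat. This is true for $n=2$; see \cite{Bangert1994}. For $n\ge3$, counterexamples were found independently by Nguyen \cite{Nguyen} and by Marques, Neves and Sun \cite{MNS}. On $\T^3$, some of their nonflat examples even have the codimension-one stable norm of a flat metric. Those examples have smaller volume than the flat metric, which suggests the following question; see \cite[Question 1.7]{Nguyen} and \cite[Section 1]{MNS}.

\begin{question}\label{q:main}
Suppose that $g$ has the same stable norm on $H_{n-1}(\T^n,\R)$ and the same volume as a flat metric $g_0$. Is $g$ isometric to $g_0$?
\end{question}

Two cases are known. The answer is positive if $g$ is close to $g_0$ in the smooth topology \cite[Theorem 1.2]{MNS}. It is also positive if $n=3$, $g_0$ is the cubic metric and $g$ admits a free isometric circle action. In that case the equality of stable norms implies $\Vol(g)\le\Vol(g_0)$ \cite[Theorem 1.6]{Nguyen}.

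We show that the last inequality is a special case of a sharp inequality which needs neither the symmetry nor a Euclidean stable norm. In the absence of symmetry, our proof requires a regularity hypothesis on the individual irrational foliations.

\subsection{Main results}

Identify $p\in\R^n$ with the homology class Poincar\'e dual to $[p\cdot dx]$, and let $h(p)$ be its stable norm. The \emph{Wulff shape} $W\subset\R^n$ is the convex body with support function $h$. Its polar $W^\circ$ is the unit ball of the stable norm. Let $\omega_n$ be the volume of the Euclidean unit ball $B^n$, and put
\[
 w(g)=|W|/\omega_n .
\]
Flat metrics satisfy $\Vol(g)^{n-1}=w(g)$.

If $h$ is differentiable away from the origin, then every primitive class carries a foliation by connected area-minimizing hypersurfaces; see \cite{CGN} and \cite[Theorem A.1]{Nguyen}. For $n=3$ the leaves are fibers of a fibration of $\T^3$ over a circle, hence tori. Thus every metric on $\T^3$ with the stable norm of a flat metric is a Bangert metric.

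Let $g$ be a Bangert metric on $\T^3$. We will see that its closed foliations extend continuously to a family of minimal foliations $\F_p$, $p\in S^2$, with Lipschitz unit normals $\nu_p$. We call $\F_p$ \emph{tame} if there is a bi-Lipschitz homeomorphism $\Phi$ of $\T^3$, homotopic to the identity, such that
\begin{equation}\label{eq:tame}
 \Phi^*(p\cdot dx)=\rho\,\nu_p^\flat,\qquad \rho>0\quad\text{a.e.}
\end{equation}
In other words, $\Phi$ carries $\F_p$ to a linear foliation. A direction $p$ is \emph{Diophantine} if there are $\gamma,\tau>0$ such that $|k\times p|\ge\gamma|k|^{-\tau}$ for all $k\in\Z^3\setminus\{0\}$. We call $g$ \emph{regular} if, for each Diophantine $p$, the foliation $\F_p$ is $C^\infty$ or tame. This asks for no uniformity and no regularity in the variable $p$. The cohomogeneity-one examples of \cite{Nguyen,MNS} are regular, since their normals are given by explicit smooth formulas.

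\begin{theorem}\label{thm:main}
Every regular Bangert metric on $\T^3$ satisfies
\[
 \Vol(g)^2\le w(g),
\]
with equality if and only if $g$ is flat.
\end{theorem}

So Bangert's condition, although it does not force flatness, makes the flat metrics the only maximizers of $\Vol^2/w$ among regular metrics.

\begin{corollary}\label{cor:rigidity}
Let $g$ be a regular Bangert metric on $\T^3$, and let $g_0$ be a flat metric.
\begin{enumerate}
\item[(i)] If $g$ and $g_0$ have the same stable norm on $H_2$, then $\Vol(g)\le\Vol(g_0)$. Equality holds if and only if $g$ is the pullback of $g_0$ by a diffeomorphism isotopic to the identity.
\item[(ii)] If they have the same stable norms on both $H_1$ and $H_2$, then they are isometric.
\item[(iii)] If $g$ is conformal to $g_0$, then $g$ is flat.
\end{enumerate}
\end{corollary}

For regular metrics on $\T^3$, part (i) answers Question~\ref{q:main}, and part (iii) gives a positive answer to Bangert's question in the conformally flat case.

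Theorem~\ref{thm:main} comes from an inequality valid for all Bangert metrics. Define
\[
 \Vt(g)=\frac1{4\pi}\int_{\T^3}\Area\{\nu_p(x):\F_p\text{ is tame}\}\,dV(x),
\]
where the area is measured in the unit sphere of $T_x\T^3$. This is the Liouville measure occupied by the tame foliations, normalized so that the whole unit tangent bundle has measure $\Vol(g)$.

\begin{theorem}\label{thm:tame}
Every Bangert metric on $\T^3$ satisfies
\[
 \Vt(g)\le\Bigl(\frac{|W|}{\omega_3}\Bigr)^{3/4}\Bigl(\frac{|W^\circ|}{\omega_3}\Bigr)^{1/4}\le w(g)^{1/2}.
\]
The first inequality is an equality if and only if $g$ is flat.
\end{theorem}

The proof studies the Gauss maps $p\mapsto\nu_p(x)$. Let $J$ be their Jacobian, and let $\rho$ be the density in \eqref{eq:tame}. For fixed $p$, the Hessian of the stable norm bounds $\int\rho|J|\,dV$. The main observation is that $\int\rho^{-1}J\,dV$ is also determined by the stable norm, because the leaves are two-dimensional. Since $J$ does not change sign, the Cauchy--Schwarz inequality eliminates the unknown density $\rho$. Integration in $p$ then produces Blaschke's affine surface area of $W$.

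The identity for $\int\rho^{-1}J\,dV$ is a foliated form of the planar duality between currents and gradients used by Keller \cite{Keller}. The sign of $J$ is an analogue of the Rad\'o-type theorem of Alessandrini and Nesi \cite{AN}.

Our last result holds in all dimensions.

\begin{theorem}\label{thm:symmetry}
Let $n\ge3$, and let $g$ be a smooth metric on $\T^n$ whose stable norm on $H_{n-1}$ is differentiable away from the origin. If $g$ admits a free isometric action of $\T^{n-2}$, then
\[
 \Vol(g)^{n-1}\le w(g),
\]
with equality if and only if $g$ is flat. The same conclusion holds if $n\ge4$, the coefficients of $g$ depend only on three coordinates, and the reduced metric on $\T^3$ defined in Section~\ref{sec:symmetry} is regular.
\end{theorem}

Hence Question~\ref{q:main} has a positive answer for these metrics. The case $n=3$, $h(p)=|p|$ is \cite[Theorem 1.6]{Nguyen}. We take from that proof the idea of passing to a weighted quotient and applying Bangert's two-dimensional theorem.

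\subsection{Open questions}

We do not settle Question~\ref{q:main} in full. In dimension three, the only hypothesis left is regularity, and we have not been able to remove it.

\begin{question}
Does every Bangert metric on $\T^3$ satisfy $\Vt(g)=\Vol(g)$?
\end{question}

By Theorem~\ref{thm:tame} and Lemma~\ref{lem:smooth-tame}, a counterexample to Question~\ref{q:main} on $\T^3$ would have nonsmooth Diophantine foliations filling a set of positive Liouville measure. For comparison, Hopf's conjecture on tori without conjugate points was proved under a regularity hypothesis by Croke and Kleiner \cite{CK}, and in general by Burago and Ivanov \cite{BI94}. For $n\ge4$ our method gives nothing without symmetry, since Lemma~\ref{lem:null} is special to two-dimensional leaves.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} describes $W$ in terms of fluxes. Section~\ref{sec:foliations} constructs the foliations $\F_p$ and proves that they depend H\"older continuously on $p$. Section~\ref{sec:jacobian} estimates the Jacobian of the Gauss map. Section~\ref{sec:volume} proves the three-dimensional results, and Section~\ref{sec:symmetry} proves Theorem~\ref{thm:symmetry}.

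\section{Stable norm, fluxes, and the Wulff shape}\label{sec:prelim}

Let $M=(\T^n,g)$. The symbols $\cdot$ and $\times$ denote Euclidean products, and $\langle\,,\rangle$ denotes $g$. The \emph{flux} of a weakly divergence-free vector field $X\in L^2$ is the vector $[X]\in\R^n$ with components $\int_M dx^i(X)\,dV$. If $\alpha=p\cdot dx+d\psi$ with $\psi$ Lipschitz, then
\begin{equation}\label{eq:pairing}
 \int_M\alpha(X)\,dV=p\cdot[X].
\end{equation}
If $X$ is Lipschitz, its flux through a closed hypersurface in the class $k$ is $k\cdot[X]$. The duality of mass and comass \cite{Federer} says that
\begin{equation}\label{eq:W}
 W=\{[X]: X\in L^\infty,\ \Div X=0,\ |X|\le1\}.
\end{equation}

The \emph{cofactor matrix} of $g$ is $A=(\det g)g^{-1}$. It determines $g$, and $\det A=(\det g)^{n-1}$. If $g$ has constant coefficients, then $h(p)=(p^TAp)^{1/2}$. In that case $W$ is an ellipsoid and $w(g)=\Vol(g)^{n-1}$. Every flat metric is the pullback of a constant one by a diffeomorphism homotopic to the identity, namely its Albanese map. Thus two flat metrics with the same stable norm differ by such a diffeomorphism. An arbitrary diffeomorphism changes $W$ by an element of $GL(n,\Z)$, so it preserves $w$.

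\section{The foliations and their Gauss map}\label{sec:foliations}

Until the end of Section~\ref{sec:volume}, $g$ is a Bangert metric on $M=\T^3$. A direction $p\in S^2$ is \emph{rational} if $p=k/|k|$ for a primitive $k\in\Z^3$, and \emph{irrational} otherwise. For rational $p$, let $\F_p$ be the given foliation in the class $k$, and let $\nu_p$ be its unit normal. For $-p$ we use the same foliation with the opposite orientation, so $\nu_{-p}=-\nu_p$. The first lemma is standard.

\begin{lemma}\label{lem:rational}
For rational $p$, the field $\nu_p$ is smooth and divergence-free, and there is a smooth closed form $\alpha_p=\rho_p\nu_p^\flat$ in the class $[p\cdot dx]$ with $\rho_p>0$. Moreover $|\nabla\nu_p|\le L$, where $L$ depends only on $g$.
\end{lemma}

\begin{proof}
The leaves are stable, so Schoen's estimate \cite{Schoen} bounds their second fundamental forms in terms of $g$. The leaves near a given leaf $\Sigma$ have the same area as $\Sigma$. They are therefore one-sheeted normal graphs converging smoothly to $\Sigma$. Since $\Sigma$ is stable and not isolated, the kernel of its Jacobi operator is spanned by a positive function $\phi$. By the Lyapunov--Schmidt reduction, all minimal graphs near $\Sigma$ belong to a smooth one-parameter family of graphs of functions $t\phi+O(t^2)$. This family is a smooth foliation near $\Sigma$. The leaves of $\F_p$ belong to it and cover a neighborhood of $\Sigma$, so the two foliations agree there.

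Thus $\F_p$ is a smooth fibration over a circle, which gives $\alpha_p$. Minimality gives $\Div\nu_p=0$. On each leaf $\Sigma$, the function $1/\rho_p$ is a positive Jacobi field, and $\nabla_{\nu_p}\nu_p=\nabla^\Sigma\log\rho_p$. The Harnack inequality and the interior gradient estimate bound this vector uniformly. Together with the curvature estimate, this bounds $\nabla\nu_p$.
\end{proof}

Put $\xi_p=[\nu_p]$. The flux of $\nu_p$ through a leaf is the area of that leaf, so
\begin{equation}\label{eq:support}
 \xi_p\in W,\qquad p\cdot\xi_p=h(p).
\end{equation}
In particular, $\int_M\rho_p\,dV=h(p)$.

\begin{proposition}\label{prop:holder}
There is a constant $C=C(g)$ such that, for all rational $q,q'\in S^2$,
\begin{equation}\label{eq:holder}
 \|\nu_q-\nu_{q'}\|_{C^0}\le C|q-q'|^{1/12}.
\end{equation}
\end{proposition}

\begin{proof}
Let $p=k/|k|$ with $k$ primitive, and let $\Sigma$ be the leaf of $\F_p$ through a point $x$. By \eqref{eq:support},
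\[
 \int_\Sigma|\nu_p-\nu_q|^2\,dA=2|k|\bigl(h(p)-h(q)+(q-p)\cdot\xi_q\bigr)\le C|k|\,|p-q|.
\]
Put $\delta=|\nu_p(x)-\nu_q(x)|$. By Lemma~\ref{lem:rational}, $|\nu_p-\nu_q|\ge\delta/2$ on a ball of radius $c\delta$ about $x$. By the monotonicity formula, $\Sigma$ has area at least $c'\delta^2$ in this ball. Hence
\begin{equation}\label{eq:quarter}
 \|\nu_p-\nu_q\|_{C^0}\le C\bigl(|k|\,|p-q|\bigr)^{1/4}.
\end{equation}
Now let $\varepsilon=|q-q'|$, which we may assume lies in $(0,1]$, and let $Q=\varepsilon^{-2/3}$. Dirichlet's theorem on simultaneous approximation gives a primitive $k$ with $|k|\le CQ$ and $|k|\,|p-q|\le CQ^{-1/2}$. Then both $|k|\,|p-q|$ and $|k|\,|p-q'|$ are at most $C\varepsilon^{1/3}$. Apply \eqref{eq:quarter} to $q$ and to $q'$.
\end{proof}

We define $\nu_p$ and $\xi_p$ for all $p\in S^2$ by continuity. Each $\nu_p$ is a Lipschitz, divergence-free unit field. The relations \eqref{eq:support}, \eqref{eq:holder} and $\nu_{-p}=-\nu_p$ persist. By the curvature estimate, the limits of closed leaves are smooth minimal surfaces orthogonal to $\nu_p$. They form the foliation $\F_p$. Since $\xi_p$ is a continuous selection of the subdifferential of $h$, the function $h$ is differentiable and $\nabla h(p)=\xi_p$.

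For a connected, oriented, immersed minimal surface $\Sigma$, let $\beta_q$ be the restriction of the one-form $\nu_q^\flat$ to $\Sigma$. Consider the real multiples of those $\beta_q$, with $q$ rational, that have no zeros. Let $\mathcal H(\Sigma)$ be the closure of this set in $L^2_{\rm loc}(\Sigma)$.

\begin{lemma}\label{lem:hurwitz}
If $q$ is rational and $\beta_q\not\equiv0$, then the zeros of $\beta_q$ are isolated and have negative index. Every element of $\mathcal H(\Sigma)$ is continuous, and vanishes either everywhere or nowhere.
\end{lemma}

\begin{proof}
Write $\nu=\nu_q$ and $\beta=\beta_q$, and let $\mathbf n$ be the unit normal of $\Sigma$. Integrability gives $d\nu^\flat=\nu^\flat\wedge(\nabla_\nu\nu)^\flat$, so $|d\beta|\le L|\beta|$. Since $\Sigma$ is minimal, $\Div\nu=0$ and $|\nu|=1$, we have
\[
 \Div_\Sigma\beta=-\langle\nabla_{\mathbf n}\nu,\mathbf n\rangle
 =-\bigl\langle\nabla_{\mathbf n}\nu,\ \mathbf n-\langle\mathbf n,\nu\rangle\nu\bigr\rangle .
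\]
Hence $|\Div_\Sigma\beta|\le L|\beta|$. In a relatively compact conformal disc write $\beta=\operatorname{Re}(f\,dz)$. Then $|f_{\bar z}|\le C|f|$, with $C$ independent of $q$. We use the similarity principle. Let $s$ be the Cauchy transform of $f_{\bar z}/f$, where the quotient is set to zero at the zeros of $f$. Then $\|s\|_{C^{1/2}}\le C$, and $f=e^sF$ with $F$ holomorphic. The vector field dual to $\beta$ is a positive multiple of $\bar f$, which proves the first assertion.

Suppose that functions $f_j=e^{s_j}F_j$ of this kind have no zeros and converge in $L^2$. Along a subsequence, $s_j$ converges uniformly and $F_j$ converges locally uniformly. By Hurwitz's theorem, the limit vanishes everywhere or nowhere in the disc. The second assertion follows because $\Sigma$ is connected.
\end{proof}

\begin{lemma}\label{lem:transverse}
If $q$ is rational and $p\in S^2\setminus\{\pm q\}$, then $\F_p$ and $\F_q$ are everywhere transverse.
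\end{lemma}

\begin{proof}
Let $\Sigma$ be a leaf of $\F_q$, and choose rational directions $p_j\to p$. Suppose that $\beta_p\equiv0$ on $\Sigma$. Then the flux of $\nu_p$ through $\Sigma$ is $\pm\Area(\Sigma)$. All leaves of $\F_q$ have the same class and area, so $\nu_p=\pm\nu_q$ on $M$. It follows that
\[
 |p_j\times q|\le C\int_M|\alpha_{p_j}\wedge\alpha_q|\,dV
 \le C\,h(p_j)\,\|\rho_q\|_{C^0}\|\nu_{p_j}-\nu_p\|_{C^0}\longrightarrow0,
\]
contrary to $p\ne\pm q$. Thus $\beta_p\not\equiv0$.

If $p$ is rational, Lemma~\ref{lem:hurwitz} and the Poincar\'e--Hopf theorem show that $\beta_p$ has no zeros on the torus $\Sigma$. For general $p$ we then have $\beta_p=\lim\beta_{p_j}\in\mathcal H(\Sigma)$, so again $\beta_p$ has no zeros.
\end{proof}

\section{The Jacobian of the Gauss map}\label{sec:jacobian}

\subsection{Differentiating in the homology class}

The map $p\mapsto\xi_p$ need not be Lipschitz, so we use Minty's parametrization. Parametrize the convex surface $\partial(W+B^3)$, with one point removed, by $y\in\R^2$, using inverse stereographic projection followed by radial projection. Write the point with parameter $y$ as $\xi(y)+p(y)$, where $\xi(y)$ is its nearest point in $W$. Then $\xi$ and $p$ are Lipschitz, and $p(y)$ is an outer unit normal of $W$ at $\xi(y)$. Since $h$ is differentiable, $\xi(y)=\xi_{p(y)}$, and $p$ is a homeomorphism onto the complement of a point in $S^2$. The omitted direction does not affect $\Vt$. Write $\nu(y)=\nu_{p(y)}$, and set
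\[
 a=|\partial_1p\times\partial_2p|,\qquad b=|\partial_1\xi\times\partial_2\xi|.
\]
The function $y'\mapsto p(y)\cdot\xi(y')$ is maximal at $y$. Hence $p\cdot\partial_i\xi=0$, and $\partial_1\xi\times\partial_2\xi=\pm b\,p$. Almost every point of $\partial W$ has a unique normal, so the area formula gives
\begin{equation}\label{eq:volumes}
 \int_{\R^2}h(p)\,b\,dy=3|W|,\qquad \int_{\R^2}h(p)^{-3}a\,dy=3|W^\circ|.
\end{equation}

Let $T$ be the set of $y$ for which $\F_{p(y)}$ is tame. For $y\in T$, $p=p(y)$ and $\rho$ as in \eqref{eq:tame}, formula \eqref{eq:pairing} gives $\int_M\rho\langle\nu_p,\nu_q\rangle\,dV=p\cdot\xi_q$. Hence, for every $q\in S^2$,
\begin{equation}\label{eq:energy}
 \int_M\rho\,|\nu_q-\nu_p|^2\,dV=2p\cdot(\xi_p-\xi_q)\le2(p-q)\cdot(\xi_p-\xi_q).
\end{equation}

We call $y\in T$ \emph{good} if $p(y)$ is irrational and the maps $p$, $\xi$ and $\nu\colon\R^2\to L^2(M;TM)$ are differentiable at $y$. For good $y$ and $v\in\R^2$, put
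\[
 X_v=\partial_v\nu(y),\qquad X_i=\partial_i\nu(y),\qquad J=dV(\nu_p,X_1,X_2)\in L^1(M).
\]
Differentiating $\Div\nu=0$, $|\nu|=1$ and $[\nu]=\xi$, we obtain
\begin{equation}\label{eq:X}
 \Div X_v=0,\qquad\langle X_v,\nu_p\rangle=0,\qquad[X_v]=\partial_v\xi .
\end{equation}

\begin{lemma}\label{lem:area}
Almost every $y\in T$ is good, and
\[
 4\pi\Vt(g)\le\int_T\int_M|J|\,dV\,dy .
\]
\end{lemma}

\begin{proof}
Let $E_N$ be the set of $y\in T$ with $|y|\le N$ for which $\Phi$ can be chosen $N$-bi-Lipschitz from $M$ to the standard torus. For such $\Phi$ we have $N^{-1}\le\rho\le N$. The set $E_N$ is compact, by the Arzel\`a--Ascoli theorem, weak-$*$ compactness of the densities, and \eqref{eq:holder}. Also $T=\bigcup_NE_N$. In particular, the tame normals form a $\sigma$-compact set, so $\Vt$ is well defined. By \eqref{eq:energy},
\begin{equation}\label{eq:lip}
 \|\nu(y')-\nu(y)\|_{L^2}\le C_N|y'-y|\qquad(y\in E_N,\ y'\in\R^2).
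\end{equation}

Fix a smooth orthonormal frame, so that vector fields become maps $M\to\R^3$. Let $\tilde\nu$ be the Whitney extension of order zero of $\nu|_{E_N}$ to $\R^2$. This linear extension operator preserves Lipschitz and H\"older continuity, also for maps into Banach spaces \cite[Chapter VI, \S2]{Stein}. Thus $\tilde\nu$ is Lipschitz into $L^2(M)$ and H\"older continuous into $C^0(M)$.

By Rademacher's theorem for Hilbert-valued maps, almost every $y\in E_N$ is a density point of $E_N$ at which $\tilde\nu$ is differentiable. For $y'$ near such a point, choose $y''\in E_N$ with $|y'-y''|=o(|y'-y|)$. Applying \eqref{eq:lip} at $y''$ gives $\|\nu(y')-\tilde\nu(y')\|_{L^2}=o(|y'-y|)$. So $\nu$ is differentiable at $y$, with the same derivative as $\tilde\nu$. The maps $p$ and $\xi$ are Lipschitz, and only countably many $p(y)$ are rational. This proves the first assertion.

The weak $y$-derivatives of $\tilde\nu(y)(x)$ lie in $L^2_{\rm loc}(\R^2\times M)$ and equal $X_1,X_2$ almost everywhere on $E_N\times M$. Hence, for almost every $x$, the map $y\mapsto\tilde\nu(y)(x)$ is H\"older continuous and belongs to $W^{1,2}_{\rm loc}(\R^2;\R^3)$. Mal\'y and Martio \cite{MM} proved that a H\"older continuous map in $W^{1,2}_{\rm loc}(\R^2;\R^2)$ sends null sets to null sets. We apply this to the three coordinate projections of our map. A subset of $S^2$ with three null projections has area zero, so null subsets of $E_N$ have images of area zero. Outside a null set, a Sobolev map is Lipschitz on each of countably many measurable pieces. The area formula therefore gives
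\[
 \Area\{\nu(y)(x):y\in E_N\setminus E_{N-1}\}\le\int_{E_N\setminus E_{N-1}}|J|\,dy ,
\]
where $E_0=\emptyset$. Sum over $N$ and integrate over $x$.
\end{proof}

\subsection{Two weighted integrals}

For the rest of this section, fix a good parameter $y$. Let $p=p(y)$, and let $\Phi$ and $\rho$ be as in \eqref{eq:tame}.

\begin{lemma}\label{lem:hessian}
We have $\int_M\rho|J|\,dV\le\sqrt{ab}$.
\end{lemma}

\begin{proof}
Let $p(t)$ and $\xi(t)$ be the values of $p$ and $\xi$ at $y+tv$. These curves are Lipschitz, and $p(t)\cdot\xi'(t)=0$ almost everywhere. Therefore
\begin{align*}
 p(0)\cdot(\xi(0)-\xi(t))&=\int_0^t(p(s)-p(0))\cdot\xi'(s)\,ds\\
 &=\partial_vp\cdot\int_0^ts\,\xi'(s)\,ds+o(t^2)
 =\tfrac12t^2\,\partial_vp\cdot\partial_v\xi+o(t^2),
\end{align*}
where the last step is an integration by parts. By \eqref{eq:energy},
\[
 \int_M\rho|X_v|^2\,dV=\partial_vp\cdot\partial_v\xi .
\]
Thus the Gram matrix $G_{ij}=\int_M\rho\langle X_i,X_j\rangle\,dV$ is the symmetric part of the $2\times2$ matrix $(\partial_ip\cdot\partial_j\xi)$. It follows that
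\[
 \det G\le\det(\partial_ip\cdot\partial_j\xi)
 =(\partial_1p\times\partial_2p)\cdot(\partial_1\xi\times\partial_2\xi)\le ab.
\]
A rotation of the $y$-plane makes $G$ diagonal and does not change $J$. Then
\[
 \int_M\rho|J|\,dV\le\int_M\rho|X_1||X_2|\,dV\le\sqrt{G_{11}G_{22}}=\sqrt{\det G}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:null}
We have $\int_M\rho^{-1}J\,dV=p\cdot(\partial_1\xi\times\partial_2\xi)=\pm b$.
\end{lemma}

\begin{proof}
Write $\Phi^*(dx^1\wedge dx^2\wedge dx^3)=D\,dV$. The function $D$ lies between two positive constants. Define $Y_i\in L^2(\T^3;\R^3)$ by
\[
 Y_i\circ\Phi=D^{-1}\,d\Phi(X_i).
\]
For every bounded one-form $\eta$, a change of variables gives
\[
 \int_{\T^3}\eta(Y_i)\,dx=\int_M(\Phi^*\eta)(X_i)\,dV .
\]
By \eqref{eq:pairing} and \eqref{eq:X}, $Y_i$ has zero Euclidean divergence and mean $\partial_i\xi$. By \eqref{eq:tame} and \eqref{eq:X}, $p\cdot Y_i=0$.

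Hence each Fourier coefficient $\widehat Y_i(k)$, $k\ne0$, is orthogonal to both $k$ and $p$. Since $p$ is irrational, $k\times p\ne0$, and $\widehat Y_i(k)$ is a complex multiple of the real vector $k\times p$. So $\widehat Y_1(k)\times\overline{\widehat Y_2(k)}=0$ for $k\ne0$, and Parseval's identity gives
\[
 \int_{\T^3}Y_1\times Y_2\,dx=\partial_1\xi\times\partial_2\xi .
\]
The vector $Y_1\times Y_2$ is parallel to the unit vector $p$. Thus $p\cdot(Y_1\times Y_2)=\det(e,Y_1,Y_2)$ whenever $p\cdot e=1$. Taking $e=\rho^{-1}d\Phi(\nu_p)$, we find
\[
 \bigl(p\cdot(Y_1\times Y_2)\bigr)\circ\Phi=\rho^{-1}D^{-1}J.
\]
Integrate this against $D\,dV$.
\end{proof}

\begin{lemma}\label{lem:sign}
The function $\operatorname{sign}J\colon M\to\{-1,0,1\}$ is constant almost everywhere.
\end{lemma}

\begin{proof}
We work on the universal cover. The Lipschitz function $p\cdot\Phi$ has zero derivative almost everywhere along each Lipschitz vector field tangent to $\F_p$, so it is constant on leaves. By invariance of domain, $\Phi$ maps the leaves onto the planes orthogonal to $p$. We use $\Phi$ to apply Fubini's theorem along the leaves.

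Fix $v\in\mathbb Q^2$. Choose $t_j\downarrow0$ and $y_j=y+t_jv+o(t_j)$ such that $q_j=p(y_j)$ is rational. Then $(\nu_{q_j}-\nu_p)/t_j\to X_v$ in $L^2(M)$. Along a subsequence, the convergence also holds in $L^2_{\rm loc}(\Sigma)$ for almost every leaf $\Sigma$. Taking tangential parts gives $\beta_{q_j}/t_j\to X_v^\flat$ on $\Sigma$. By Lemma~\ref{lem:transverse}, $\beta_{q_j}$ has no zeros, so $X_v^\flat\in\mathcal H(\Sigma)$.

For almost every leaf, this holds for all $v\in\mathbb Q^2$. Since $\mathcal H(\Sigma)$ is closed, it then holds for all $v\in\R^2$. On such a leaf, $J$ is continuous by Lemma~\ref{lem:hurwitz}. If $J$ vanishes at a point, then some $X_v$ with $v\ne0$ vanishes there. By the same lemma, $X_v$ vanishes on the whole leaf, and so does $J$.

Thus the periodic function $(\operatorname{sign}J)\circ\Phi^{-1}$ is constant on almost every plane orthogonal to $p$. Its Fourier coefficients are supported in $\R p\cap\Z^3=\{0\}$, so it is constant.
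\end{proof}

\begin{proposition}\label{prop:key}
At every good parameter,
\[
 \int_M|J|\,dV\le a^{1/4}b^{3/4}.
\]
If equality holds and $ab>0$, then the harmonic representative of $[p\cdot dx]$ has constant length.
\end{proposition}

\begin{proof}
Lemmas~\ref{lem:null} and~\ref{lem:sign} give $\int_M\rho^{-1}|J|\,dV=b$. By Lemma~\ref{lem:hessian},
\[
 \Bigl(\int_M|J|\,dV\Bigr)^2\le\int_M\rho|J|\,dV\int_M\rho^{-1}|J|\,dV\le\sqrt{ab}\;b .
\]
Suppose that equality holds and $ab>0$. Then $J\ne0$ almost everywhere by Lemma~\ref{lem:sign}, and equality in the Cauchy--Schwarz inequality forces $\rho$ to be constant. The form $\rho\nu_p^\flat$ is then closed, coclosed and of constant length, and it represents $[p\cdot dx]$.
\end{proof}

\section{Volume comparison and rigidity in dimension three}\label{sec:volume}

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
By Lemma~\ref{lem:area}, Proposition~\ref{prop:key}, H\"older's inequality and \eqref{eq:volumes},
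\begin{equation}\label{eq:chain}
\begin{aligned}
 4\pi\Vt(g)&\le\int_T\int_M|J|\,dV\,dy\le\int_Ta^{1/4}b^{3/4}\,dy\\
 &\le\int_{\R^2}(h^{-3}a)^{1/4}(hb)^{3/4}\,dy\le3|W^\circ|^{1/4}|W|^{3/4}.
\end{aligned}
\end{equation}
Since $4\pi=3\omega_3$, this is the first inequality. The second is the Blaschke--Santal\'o inequality $|W||W^\circ|\le\omega_3^2$ for symmetric convex bodies. These last two steps are the classical derivation of the affine isoperimetric inequality; see \cite[Chapter 10]{Schneider}.

If $g$ is flat, all foliations are tame and $\Vt(g)=\Vol(g)=w(g)^{1/2}$. Conversely, suppose that equality holds throughout \eqref{eq:chain}. Then equality holds in Proposition~\ref{prop:key}, with $ab>0$, on a set of parameters of positive measure. Since $a>0$ there, the corresponding directions have positive area in $S^2$.

Let $\theta_p$ be the harmonic representative of $[p\cdot dx]$. For $x,x'\in M$, the quadratic form $p\mapsto|\theta_p|^2(x)-|\theta_p|^2(x')$ vanishes on these directions, hence identically. So the matrix $\langle\theta_{e_i},\theta_{e_j}\rangle$ is constant on $M$. It is positive definite because the three forms are linearly independent in $L^2$. Thus $g$ has constant coefficients in a coframe of closed forms, and $g$ is flat.
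\end{proof}

To treat smooth foliations we use three published results.
\begin{itemize}
\item (Sacksteder \cite{Sacksteder}.) Let a $C^2$ codimension-one foliation of a closed manifold have a minimal set that is neither a compact leaf nor the whole manifold. Then this set, which is transversally a Cantor set, contains a leaf with a holonomy germ whose derivative lies in $(0,1)$.
\item (Fayad--Khanin \cite{FK}, extending Herman and Yoccoz.) Consider finitely many commuting orientation-preserving $C^\infty$ diffeomorphisms of the circle. Suppose that, for some $\gamma,\tau>0$, their rotation numbers satisfy $\max_i\operatorname{dist}(j\vartheta_i,\Z)\ge\gamma j^{-\tau}$ for all integers $j\ge1$. Then they are simultaneously $C^\infty$-conjugate to rotations.
\item (Laudenbach--Blank \cite{LB}.) On a closed three-manifold, two cohomologous smooth closed one-forms without zeros are isotopic.
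\end{itemize}

\begin{lemma}\label{lem:smooth-tame}
If $p$ is Diophantine and $\F_p$ is $C^\infty$, then $\F_p$ is tame.
\end{lemma}

\begin{proof}
Choose rational $p_j\to p$, and primitives $u_j$ of $\alpha_{p_j}$ on $\R^3$ with mean zero on the unit cube. They are bounded in $BV_{\rm loc}$, since $\int_M\rho_{p_j}\,dV=h(p_j)$. A subsequence converges to a function $u$ such that
\[
 u(x+k)=u(x)+p\cdot k\quad(k\in\Z^3),\qquad du=\nu_p^\flat\,\mu,
\]
where $\mu$ is a nonzero, nonnegative, periodic measure. In a foliation chart, $u$ is a nondecreasing function of the transverse coordinate. Thus $du$ defines a holonomy-invariant transverse measure.

The foliation $\F_p$ has no compact leaf. Indeed, such a leaf $\Sigma$ is calibrated by $\nu_p$, so its class $k$ satisfies $h(k)=\Area(\Sigma)>0$. For $q=k/|k|$, the flux of $\nu_q$ through $\Sigma$ is $k\cdot\xi_q=h(k)$. Hence $\nu_q=\nu_p$ on $\Sigma$, contrary to Lemma~\ref{lem:transverse}.

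A locally finite measure invariant under a contraction vanishes on a punctured neighborhood of the fixed point. By Sacksteder's theorem, a minimal set contained in the support of our transverse measure must therefore be all of $M$. So the measure has full support and every leaf is dense. It has no atoms, since an atom on a dense leaf would give infinite mass to a transversal.

It follows that $u$ is continuous and strictly increasing along the flow $\varphi_t$ of $\nu_p$. The periodic function $u\circ\varphi_1-u$ has a positive minimum, so each flow line meets each level set of $u$ exactly once. Hence $\R^3$ is homeomorphic to the product of any level set with $\R$. The level sets are therefore connected, and they are the lifted leaves. The leaf space is a smooth line, and $u$ topologically conjugates the smooth action of $\Z^3$ on it to the translations by $p\cdot k$.

Suppose, without loss of generality, that $p_3\ne0$. The quotient of the leaf space by $e_3$ is a circle. On it, $e_1$ and $e_2$ act as commuting smooth diffeomorphisms with rotation numbers $p_1/|p_3|$ and $p_2/|p_3|$. These satisfy the hypothesis of Fayad and Khanin because $p$ is Diophantine. At least one of them is irrational, so the conjugacy is unique up to a rotation. Hence $u$ is smooth and $du$ has no zeros. The Laudenbach--Blank theorem gives a diffeomorphism $\Phi$, isotopic to the identity, with $\Phi^*(p\cdot dx)=du$.
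\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:smooth-tame}, $\F_p$ is tame for every Diophantine $p$. For each $\tau$, an irrational direction that is not Diophantine lies within distance $C|k|^{-\tau-1}$ of $k/|k|$ for infinitely many $k\in\Z^3$. So the set of non-Diophantine directions has Hausdorff dimension at most $3/(\tau+1)$ for every $\tau$, that is, dimension zero. By \eqref{eq:holder}, its image under each Gauss map $p\mapsto\nu_p(x)$ has area zero.

Each Gauss map is continuous and odd. By Borsuk's theorem it has odd degree, so it is onto. Hence $\Vt(g)=\Vol(g)$, and Theorem~\ref{thm:tame} gives the inequality and its equality case.
\end{proof}

The same proof applies whenever the directions with non-tame foliation form a set of Hausdorff dimension less than $1/6$.

\begin{proof}[Proof of Corollary~\ref{cor:rigidity}]
(i) We have $\Vol(g)^2\le w(g)=w(g_0)=\Vol(g_0)^2$. If equality holds, then $g$ is flat. By Section~\ref{sec:prelim}, it is the pullback of $g_0$ by a diffeomorphism homotopic to the identity. On $\T^3$ such a diffeomorphism is isotopic to the identity \cite{Waldhausen}. The converse is clear.

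(ii) By Burago and Ivanov \cite{BI95}, a metric with the same stable norm on $H_1$ as a flat metric has at least the volume of that metric. Now apply (i).

(iii) We may assume that $g=f^2g_0$, where $g_0$ has constant coefficients and unit volume. Let $h_0$ be the stable norm of $g_0$. By \eqref{eq:W},
\[
 h(p)\le\int_M|p\cdot dx|_g\,dV=h_0(p)\int_{\T^3}f^2\,dx .
\]
Hence $w(g)\le(\int f^2)^3\le(\int f^3)^2=\Vol(g)^2$; compare \cite{BI98}. So equality holds in Theorem~\ref{thm:main}.
\end{proof}

\section{Volume rigidity under torus symmetry}\label{sec:symmetry}

Let $\T^n=\T^l_x\times\T^m_t$ with $l\ge2$ and $m\ge1$, and suppose that the coefficients of $g$ depend only on $x$. Completing the square in the cofactor matrix, write
\begin{equation}\label{eq:block}
 (c,z)^TA\,(c,z)=(c+\Theta z)^T\hat A\,(c+\Theta z)+|Sz|^2,\qquad(c,z)\in\R^l\times\R^m .
\end{equation}
Here $\hat A(x)$ and $S(x)$ are symmetric and positive definite, and $\Theta(x)$ is an $l\times m$ matrix. The \emph{reduced metric} $\hat g$ is the metric on $\T^l$ with cofactor matrix $\hat A$. Let $\hat W$ be its Wulff shape.

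\begin{proposition}\label{prop:reduction}
The stable norm of $\hat g$ is $c\mapsto h(c,0)$, and
\[
 \frac{\Vol(g)^{n-1}}{w(g)}\le\frac{\Vol(\hat g)^{l-1}}{w(\hat g)} .
\]
If $\hat g$ is flat and equality holds, then $g$ is flat.
\end{proposition}

\begin{proof}
Put $\sigma=\sqrt{\det g}\,X$ in \eqref{eq:W}. Then $W$ is the set of means of the fields $\sigma\colon\T^n\to\R^n$ that have zero Euclidean divergence and satisfy $\sigma\cdot P\le(P^TAP)^{1/2}$ for all $P\in\R^n$. Call these fields admissible. Averaging an admissible field over $t$ and keeping its first $l$ components gives an admissible field for $\hat g$. So $W$ projects into $\hat W$.

Conversely, let $\hat\sigma$ be admissible for $\hat g$, let $0\le s\le1$, and let $e\in B^m$. The field
\[
 \sigma=\bigl(s\hat\sigma,\ s\Theta^T\hat\sigma+\sqrt{1-s^2}\,Se\bigr)
\]
does not depend on $t$, so it is divergence-free. It is admissible by \eqref{eq:block} and the Cauchy--Schwarz inequality. With $\bar S=\int S\,dx$, we obtain
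\begin{equation}\label{eq:slice}
 \Bigl(s\!\int\hat\sigma\,dx,\ \ s\!\int\Theta^T\hat\sigma\,dx+\sqrt{1-s^2}\,\bar Se\Bigr)\in W .
\end{equation}
Thus $W$ projects onto $\hat W$, which proves the first assertion.

Let $s(\zeta)$ be the norm on $\R^l$ with unit ball $\hat W$. By \eqref{eq:slice}, the slice of $W$ over $\zeta\in\hat W$ contains a translate of $\sqrt{1-s(\zeta)^2}\,\bar S(B^m)$. Therefore
\begin{equation}\label{eq:Wlower}
 |W|\ge\omega_m\det\bar S\int_{\hat W}(1-s(\zeta)^2)^{m/2}\,d\zeta=\omega_n\,w(\hat g)\det\bar S .
\end{equation}
The last equality follows by comparison with the Euclidean ball, since $\{s\le r\}$ has volume $w(\hat g)\,\omega_lr^l$.

Let $\hat v=(\det\hat A)^{1/(2l-2)}$ be the volume density of $\hat g$. Since $\det A=\det\hat A\,(\det S)^2$, the volume density of $g$ is $(\hat v^{\,l-1}\det S)^{1/(n-1)}$. H\"older's inequality and Minkowski's determinant inequality give
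\begin{equation}\label{eq:Vupper}
 \Vol(g)^{n-1}\le\Vol(\hat g)^{l-1}\Bigl(\int(\det S)^{1/m}dx\Bigr)^m\le\Vol(\hat g)^{l-1}\det\bar S .
\end{equation}
Together, \eqref{eq:Wlower} and \eqref{eq:Vupper} prove the inequality.

Suppose now that $\hat g$ is flat and that equality holds. Choose the coordinates $x$ so that $\hat A$ is constant. Equality in \eqref{eq:Vupper} shows that $\det S$ is constant and that the matrices $S(x)$ are proportional. So $S$ is constant.

The volume of a slice of $W$ is continuous in the interior of $\hat W$. Equality in \eqref{eq:Wlower} therefore shows that the slice over $0$ is exactly $S(B^m)$. Apply \eqref{eq:slice} to an admissible $\hat\sigma$ with mean zero. This gives
\[
 s\,\Bigl|S^{-1}\!\int\Theta^T\hat\sigma\,dx\Bigr|+\sqrt{1-s^2}\le1\qquad(0\le s\le1).
\]
Letting $s\to0$, we get $\int\Theta^T\hat\sigma\,dx=0$. Small multiples of the fields $(\partial_j\psi)e_i-(\partial_i\psi)e_j$, with $\psi\in C^\infty(\T^l)$, are admissible and have mean zero. Hence the columns of $\Theta$ are closed one-forms. By \eqref{eq:block}, $g$ has constant coefficients in the closed coframe $(dx,\ dt-\Theta^Tdx)$, so it is flat.
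\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:symmetry}]
Suppose that $\T^{n-2}$ acts freely and isometrically. The quotient is a closed surface. By the homotopy sequence, its fundamental group is abelian of rank at least two, so it is $\T^2$. The central extension $\Z^{n-2}\to\pi_1(\T^n)\to\Z^2$ is abelian. Hence the Euler class vanishes, and the principal bundle is trivial. Since $\Vol$ and $w$ are invariant under diffeomorphisms, we may apply Proposition~\ref{prop:reduction} with $l=2$.

The stable norm of $\hat g$ is a restriction of $h$, so it is differentiable away from the origin. A metric on $\T^2$ with this property is flat, by Bangert's theorem \cite{Bangert1994}. Thus $\Vol(\hat g)=w(\hat g)$, and Proposition~\ref{prop:reduction} gives the inequality and its equality case.

In the second case $l=3$, and $\hat g$ is a Bangert metric because its stable norm is differentiable. It is regular by assumption. Theorem~\ref{thm:main} gives $\Vol(\hat g)^2\le w(\hat g)$, with equality only if $\hat g$ is flat. Proposition~\ref{prop:reduction} again completes the proof.
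\end{proof}

\end{document}
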